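\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,mathtools,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.25in]{geometry}

\newcommand\grad{\nabla}
\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\D{\mathscr D}
\newcommand\Tk{{\mathbb T^2_\kappa}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of arbitrary norm growth]{A short proof of arbitrary norm growth in the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

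\begin{abstract}
We give a short proof of Palasek's theorem that smooth data in a fixed ball of $B^{-1}_{\infty,1}(\T^3)$ generate global Navier--Stokes solutions which approximate shear waves of any size. The radius of the ball improves from $10^5$ to $20$. We use a single planar wave at each scale of the inverse cascade, and we treat one scale at a time. An $L^2$ energy estimate and a compactness argument then replace the construction and correction of a multi-scale approximate solution. The proof also gives arbitrary norm growth in two dimensions.
\end{abstract}

\maketitle

\section{Introduction}

We study smooth solutions of the Navier--Stokes system with unit viscosity,
\begin{equation}\label{nse}
\partial_tu-\Delta u+u\cdot\grad u+\grad p=0,\qquad \div u=0,\qquad u|_{t=0}=u^0,
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$. By the theorem of Koch and Tataru \cite{KT}, data that are small in the critical space $BMO^{-1}$ produce global solutions that remain small. For large data one may ask whether the solution is still controlled by some function of the norm of $u^0$. When the norm is that of $H^1$, Tao \cite{Tao} proved that this question is equivalent to the global regularity problem. When it is that of $BMO^{-1}$, or of the smaller space $B^{-1}_{\infty,1}$, Palasek \cite{Pal} showed that the answer is no.

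Our aim is a simple proof of his result. The following is \cite[Theorem~1.1]{Pal}, with the constant $20$ in place of $10^5$.

\begin{thm}\label{main}
Fix $\Theta_*\in\R^3\setminus\{0\}$ and $\eta_*\in\Z^3\setminus\{0\}$ with $\Theta_*\cdot\eta_*=0$, and let $\epsilon_*>0$ and $n_{max}\in\mathbb N$. Then \eqref{nse} has a global smooth solution $u$ whose divergence-free datum $u^0\in C^\infty(\T^3)$ obeys
\[
\|u^0\|_{B^{-1}_{\infty,1}}\leq20,
\]
and for which
\[
\big\|\grad^n\big(u(x,t)-\Theta_*\sin(x\cdot\eta_*)e^{-|\eta_*|^2t}\big)\big\|_{L^\infty(\T^3)}\leq\epsilon_*
\]
whenever $\frac12|\eta_*|^{-2}\leq t\leq2|\eta_*|^{-2}$ and $0\leq n\leq n_{max}$.
\end{thm}

\begin{remark}
The proof takes no result from \cite{Pal} or from related constructions. It relies on the classical theory of the two-dimensional equations, which is stated in Lemma~\ref{classical} and proved in Appendix~\ref{appendix}. Because we argue by compactness, we obtain no bound on the frequency of $u^0$. The theorem does not require one.
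\end{remark}

The solutions we construct are planar, and the argument has the following by-product on $\T^2=(\R/2\pi\Z)^2$. Its first assertion is a two-dimensional, finite-time version of an extension suggested in \cite{Pal}.

\begin{cor}\label{planar-cor}
Let $U$ be a smooth mean-zero solution of \eqref{nse} on $\T^2\times[0,\infty)$. For any $0<t_0<t_1$ and $n\geq0$, $U$ is a limit in $C([t_0,t_1];C^n)$ of smooth solutions with $\|u^0\|_{B^{-1}_{\infty,1}}\leq20$. In particular, for each $t_0>0$, the norm $\|u(t_0)\|_{B^{-1}_{\infty,\infty}}$ is unbounded over such solutions.
\end{cor}

Thus the a~priori bound fails even in a setting where global regularity is known.

\subsection{Norm growth and inverse cascades}\label{previous}

Bourgain and Pavlovi\'c \cite{BP} used the transfer from high to low frequencies to prove norm inflation in $B^{-1}_{\infty,\infty}$. Coiculescu and Palasek \cite{CP} designed such transfers across infinitely many scales to obtain non-uniqueness from $BMO^{-1}$ data. In \cite{Pal}, finitely many transfers take place in succession, and each one roughly squares the critical size of the solution. We use the same mechanism. Cheskidov, Dai, and Palasek \cite{CDP} later used an infinite cascade to produce instantaneous blow-up.

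The proof in \cite{Pal} is the only earlier proof of Theorem~\ref{main} that we know. It has three parts.
\begin{description}
\item[Geometry] Each scale carries six Mikado flows with disjoint supports. Their amplitudes come from a rank-one decomposition of symmetric matrices, and the derivatives of the amplitudes are bounded by an induction that involves mollification.
\item[Residual] An approximate solution containing all the scales is written down. Its error is estimated in weighted H\"older norms, using an inverse divergence and stationary phase.
\item[Correction] A bootstrap with a singular Gr\"onwall inequality gives an exact solution, which small-data theory extends to all times.
\end{description}
Here the first part is replaced by one identity of plane linear algebra (Lemma~\ref{root}), and the other two by a limit involving a single frequency (Proposition~\ref{limit}).

The closest subsequent works concern non-uniqueness in two dimensions. Miao, Nie, and Ye \cite{MNY} adapted \cite{CP} to $\T^2$ by means of steady Euler flows. Chen, Liu, and Yin \cite{CLY} use modulated plane waves written through a stream function, as we do, and also extend planar solutions to higher dimensions. Both papers keep several directions at each scale, the matrix decomposition, and quantitative residual estimates.

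Three further ingredients have familiar sources. Defining an amplitude as a square root, after adding a constant that the pressure absorbs, is a device of convex integration \cite{Nash,DS}. Subtracting an explicit part of the solution and estimating the energy of the rest is the splitting method of \cite{Cal,GP}. Iterating a qualitative limit, with each large parameter chosen after the previous one, resembles the saturation arguments of control theory \cite{AS,GHM}.

\subsection{Idea of the proof}

In the plane, consider the datum $\grad^\perp(a(y)\cos(\lambda\xi\cdot y))$, where $a$ is a fixed function, $|\xi|=1$, and $\lambda$ is large. Its critical norm is about $\|a\|_\infty$. It decays on the time scale $\lambda^{-2}$, and the time integral of its Reynolds stress tends weakly to $\frac14a^2\xi^\perp\otimes\xi^\perp$. So as $\lambda\to\infty$ the solution should converge, for $t>0$, to the one with datum
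\[
-\tfrac14\PP\div(a^2\xi^\perp\otimes\xi^\perp).
\]
To prove this, we do not need any error to be small. It is enough that the solution minus the decaying wave be \emph{bounded} in the energy space, since two-dimensional uniqueness then identifies the limit.

A stress with one fixed direction cannot produce an arbitrary field. However, we only need to produce another wave, and for this a direction at about $45^\circ$ to that wave suffices. A wave of amplitude $A$ is produced in this way by one of amplitude at most $\sqrt{18A}$. Repeating the step brings any amplitude below $19$.

The lower scales never enter the estimates. At each step they are part of the fixed smooth function $a$, on which all constants may depend.

\subsection{Notation, function spaces, and classical facts}\label{notation}

For $\kappa_1,\kappa_2\geq1$, let
\[
\Tk=(\R/2\pi\kappa_1^{-1}\Z)\times(\R/2\pi\kappa_2^{-1}\Z)
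\]
be the rectangular torus with frequency lattice $\Lambda=\kappa_1\Z\times\kappa_2\Z$. A unit vector $\xi\in\R^2$ is a \emph{lattice direction} if $\lambda\xi\in\Lambda$ for some $\lambda>0$. Such $\lambda$ are called \emph{admissible} for $\xi$, and they form an arithmetic progression. Lattice directions are dense in the unit circle.

We write $z^\perp=(-z_2,z_1)$ and $\grad^\perp\psi=(\grad\psi)^\perp$. Vectors and tensors carry the Euclidean norm, $\|\cdot\|_p$ is the spatial $L^p$ norm, $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and $\rightharpoonup$ is weak convergence in $L^2$. The Leray projection is $\PP$.

The Besov norms are those of \cite{Pal}. For $N\in\{1,2,4,\ldots\}$, let $P_N$ be the Fourier multiplier with symbol $\chi(|k|/N)$, where $\chi\in C_c^\infty((\frac23,\frac32))$ and $\sum_N\chi(r/N)=1$ for $r\geq\frac34$. For a mean-zero field on $\T^3$ or $\Tk$,
\[
\|f\|_{B^{-1}_{\infty,1}}=\sum_NN^{-1}\|P_Nf\|_\infty,\qquad\|f\|_{B^{-1}_{\infty,\infty}}=\sup_NN^{-1}\|P_Nf\|_\infty.
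\]
On the shell $\frac34N\leq|k|\leq\frac43N$ only the symbol of $P_N$ is non-zero. Hence
\begin{equation}\label{shell}
\|f\|_{B^{-1}_{\infty,1}}=N^{-1}\|f\|_\infty\quad\text{if $\hat f$ is supported in }\{\tfrac34N\leq|k|\leq\tfrac43N\}.
\end{equation}

Let $\D$ be the space of smooth, mean-zero, divergence-free fields on $\Tk$. The following facts go back to Ladyzhenskaya \cite{Lad} and to Lions and Prodi \cite{LP}.

\begin{lem}\label{classical}
Let $u^0\in\D$.
\begin{enumerate}[\upshape(i)]
\item The system \eqref{nse} has a unique smooth solution on $\Tk\times[0,\infty)$, denoted $Su^0$.
\item If $\|u^0\|_2\leq M$ and $\tau>0$, then $\sup_{t\geq\tau}\|Su^0(t)\|_{C^n}\leq C(n,\tau,M,\kappa)$ for all $n\geq0$.
\item Let $U$ be a smooth solution on $\Tk\times(0,\infty)$ with $U\in L^\infty_tL^2$ and $\grad U\in L^2_tL^2$. If $U(t)\rightharpoonup u^0$ as $t\to0$, then $U=Su^0$.
\end{enumerate}
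\end{lem}

Theorem~\ref{main} is proved in \S\ref{proof}: we define the waves in \S\ref{waves}, find the limit of their evolution in \S\ref{evolution}, and iterate in \S\ref{final}. Corollary~\ref{planar-cor} is proved in \S\ref{cor-section}.

\section{Proof of Theorem~\ref{main}}\label{proof}

We work on an arbitrary torus $\Tk$ until the last step, where we pass to $\T^3$.

\subsection{Construction of the waves}\label{waves}

\begin{define}
For $a\in C^\infty(\Tk;\R)$, a lattice direction $\xi$, and an admissible $\lambda$, define two elements of $\D$ by
\begin{align}
W_\lambda(a,\xi)&\coloneqq\grad^\perp\big(a\cos(\lambda\xi\cdot y)\big)=-\lambda a\sin(\lambda\xi\cdot y)\,\xi^\perp+\cos(\lambda\xi\cdot y)\,\grad^\perp a,\label{W}\\
F(a,\xi)&\coloneqq-\tfrac14\PP\div\big(a^2\,\xi^\perp\otimes\xi^\perp\big).\label{F}
\end{align}
\end{define}

Up to a weakly small error, each wave \eqref{W} has the form \eqref{F}.

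\begin{lem}\label{root}
Let $a,\xi$ be as above, with $\|a\|_\infty\leq A$ for some $A>0$. There exist a lattice direction $\xi'$ and, for each $\lambda$ admissible for $\xi$, a smooth function $b_\lambda$ such that
\[
\|b_\lambda\|_\infty\leq\sqrt{18A},\qquad F(b_\lambda,\xi')=W_\lambda(a,\xi)+r_\lambda,
\]
where $r_\lambda\rightharpoonup0$ as $\lambda\to\infty$. If $a$ is constant, then $r_\lambda=0$ for every $\lambda$.
\end{lem}

\begin{proof}
By density, we can choose $\xi'$ so that $\theta\coloneqq(\xi')^\perp=\alpha\xi+\beta\xi^\perp$ has $\alpha,\beta$ close enough to $1/\sqrt2$ that $\alpha\beta>\frac49$. Put
\[
\psi=a\cos(\lambda\xi\cdot y),\qquad b_\lambda=\Big(9A-\frac{4\psi}{\alpha\beta}\Big)^{1/2}.
\]
The radicand takes values in $(0,18A)$, so $b_\lambda$ is smooth and obeys the stated bound. The divergence annihilates the constant $9A$, which leaves
\[
F(b_\lambda,\xi')=\frac1{\alpha\beta}\PP\big((\theta\cdot\grad\psi)\theta\big).
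\]
The linear map
\[
Lz\coloneqq\frac{(\theta\cdot z)\theta-\alpha^2z}{\alpha\beta}-z^\perp
\]
satisfies $L\xi=0$, because $(\theta\cdot\xi)\theta=\alpha^2\xi+\alpha\beta\xi^\perp$. Since $\PP\grad\psi=0$ and $\PP\grad^\perp\psi=\grad^\perp\psi$, we get
\[
r_\lambda=F(b_\lambda,\xi')-\grad^\perp\psi=\PP(L\grad\psi)=\PP\big(\cos(\lambda\xi\cdot y)\,L\grad a\big).
\]
This vanishes if $a$ is constant. In general it tends weakly to zero, by the Riemann--Lebesgue lemma and the boundedness of $\PP$ on $L^2$.
\end{proof}

\subsection{The high-frequency limit}\label{evolution}

\begin{proposition}\label{limit}
Fix $a\in C^\infty(\Tk;\R)$ and a lattice direction $\xi$. Let $\lambda\to\infty$ along a sequence of admissible values, and let $r_\lambda\in\D$ satisfy $r_\lambda\rightharpoonup0$. Then
\[
S\big(W_\lambda(a,\xi)+r_\lambda\big)\to SF(a,\xi)\quad\text{in }C([t_0,t_1];C^n)
\]
for all $0<t_0<t_1$ and $n\geq0$.
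\end{proposition}

\begin{proof}
Abbreviate $W=W_\lambda(a,\xi)$ and $F=F(a,\xi)$, and decompose
\[
u_\lambda\coloneqq S(W+r_\lambda)=v+w,\qquad v\coloneqq e^{-\lambda^2t}W.
\]
Implicit constants may depend on $a$, on $\kappa$, and on $\sup_\lambda\|r_\lambda\|_2$, which is finite by weak convergence. They do not depend on $\lambda$ or $t$.

\smallskip\noindent\emph{Step 1: the energy of $w$ is bounded.}
By \eqref{W}, we have $W=O(\lambda)$ and $\grad W=O(\lambda^2)$ pointwise. Also $\xi^\perp\cdot\grad W=O(\lambda)$, since this derivative annihilates the phase. Therefore
\begin{align*}
W\cdot\grad W&=-\lambda a\sin(\lambda\xi\cdot y)\,\xi^\perp\cdot\grad W+\cos(\lambda\xi\cdot y)\,\grad^\perp a\cdot\grad W=O(\lambda^2),\\
(\Delta+\lambda^2)W&=\grad^\perp\big(\cos(\lambda\xi\cdot y)\,\Delta a-2\lambda\sin(\lambda\xi\cdot y)\,\xi\cdot\grad a\big)=O(\lambda^2).
\end{align*}
It follows that $f\coloneqq\partial_tv-\Delta v+v\cdot\grad v$ satisfies
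\begin{equation}\label{weight}
\|v(t)\|_\infty^2+\|f(t)\|_2\lesssim\lambda^2e^{-\lambda^2t},
\end{equation}
and the right side has integral $1$ over $(0,\infty)$. The divergence-free field $w$ solves
\[
\partial_tw-\Delta w+u_\lambda\cdot\grad w+w\cdot\grad v+\grad p=-f,\qquad w(0)=r_\lambda.
\]
Pair this with $w$ and use $|\langle w\cdot\grad v,w\rangle|=|\langle w\cdot\grad w,v\rangle|\leq\|v\|_\infty\|w\|_2\|\grad w\|_2$. Young's inequality gives
\[
\frac d{dt}\|w\|_2^2+\|\grad w\|_2^2\leq\big(\|v\|_\infty^2+\|f\|_2\big)\big(1+\|w\|_2^2\big).
\]
By \eqref{weight} and Gr\"onwall's inequality,
\begin{equation}\label{energy}
\sup_{t>0}\|w(t)\|_2^2+\int_0^\infty\|\grad w\|_2^2\,dt\lesssim1.
\end{equation}

\smallskip\noindent\emph{Step 2: compactness.}
For each $\tau>0$, we have $\|u_\lambda(\tau)\|_2\lesssim1+\lambda e^{-\lambda^2\tau}\leq1+\tau^{-1/2}$. Lemma~\ref{classical}(ii), applied from time $\tau$, bounds every spatial derivative of $u_\lambda$ on $[2\tau,\infty)$ uniformly in $\lambda$. The equation then does the same for $\partial_tu_\lambda$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges, in all the spaces $C([t_0,t_1];C^n)$, to a smooth solution $U$ on $\Tk\times(0,\infty)$.

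Since $v\to0$ in these spaces, $U$ is also the limit of $w$, and so it inherits the bound \eqref{energy}. We claim that $U(t)\rightharpoonup F$ as $t\to0$. Granting this, Lemma~\ref{classical}(iii) gives $U=SF$ for every such limit, and the proposition follows.

\smallskip\noindent\emph{Step 3: the initial value of $U$.}
Fix $t>0$ and $\phi\in\D$. Testing \eqref{nse} against $\phi$ yields
\[
\langle u_\lambda(t),\phi\rangle=\langle W+r_\lambda,\phi\rangle+\int_0^t\big(\langle u_\lambda,\Delta\phi\rangle+\langle u_\lambda\otimes u_\lambda,\grad\phi\rangle\big)\,ds.
\]
Substitute $u_\lambda=v+w$ in the integral. By \eqref{energy}, each term of the integrand other than $\langle v\otimes v,\grad\phi\rangle$ is $O_\phi(1+\|v\|_2)$. As $\int_0^\infty\|v\|_2\,ds\lesssim\lambda^{-1}$, we obtain
\begin{equation}\label{tested}
\langle u_\lambda(t),\phi\rangle=\langle W+r_\lambda,\phi\rangle+\frac{1-e^{-2\lambda^2t}}{2\lambda^2}\langle W\otimes W,\grad\phi\rangle+O_\phi(t+\lambda^{-1}).
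\end{equation}
By the Riemann--Lebesgue lemma, $\langle W,\phi\rangle=-\langle a\cos(\lambda\xi\cdot y),\curl\phi\rangle\to0$ and
\[
\frac{W\otimes W}{2\lambda^2}=\tfrac12a^2\sin^2(\lambda\xi\cdot y)\,\xi^\perp\otimes\xi^\perp+O(\lambda^{-1})\rightharpoonup\tfrac14a^2\,\xi^\perp\otimes\xi^\perp.
\]
Passing to the limit in \eqref{tested} along the subsequence, we find
\[
\langle U(t),\phi\rangle=\tfrac14\langle a^2\,\xi^\perp\otimes\xi^\perp,\grad\phi\rangle+O_\phi(t)=\langle F,\phi\rangle+O_\phi(t).
\]
Since $U(t)-F$ belongs to $\D$ and is bounded in $L^2$, this proves the claim.
\end{proof}

\subsection{Iteration and final estimates}\label{final}

\begin{proposition}\label{iteration}
Let $U^0$ be any field of the form \eqref{F}. Let $\epsilon>0$, and let $Y=C([t_0,t_1];C^n)$ with $0<t_0<t_1$ and $n\geq0$. Then there is $u^0\in\D$ with
\[
\|u^0\|_{B^{-1}_{\infty,1}}\leq20,\qquad\|Su^0-SU^0\|_Y<\epsilon.
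\]
\end{proposition}

\begin{proof}
Let $\mathcal G=\{u^0\in\D:\|Su^0-SU^0\|_Y<\epsilon\}$. Because the inequality is strict, Proposition~\ref{limit} shows that
\begin{equation}\label{step}
F(a,\xi)\in\mathcal G\ \text{ and }\ r_\lambda\rightharpoonup0\quad\Longrightarrow\quad W_\lambda(a,\xi)+r_\lambda\in\mathcal G\ \text{ for large }\lambda.
\end{equation}
Call $A>0$ \emph{attainable} if $F(a,\xi)\in\mathcal G$ for some pair $(a,\xi)$ with $\|a\|_\infty\leq A$. Some $A_0$ is attainable, since $U^0\in\mathcal G$. If $A$ is attainable, then Lemma~\ref{root} and \eqref{step} give $F(b_\lambda,\xi')\in\mathcal G$ for large $\lambda$, so $\sqrt{18A}$ is attainable. By induction, $18(A_0/18)^{2^{-j}}$ is attainable for every $j\geq0$. Hence $19$ is attainable, and we fix a corresponding pair $(a,\xi)$.

We now apply \eqref{step} once more, placing the last wave in a single dyadic shell. For large dyadic $N$, choose an admissible $\lambda=N+O(1)$. Let $a_N$ be the Fourier partial sum of $a$ over $|k|\leq N/5$, and set
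\[
u^0\coloneqq W_\lambda(a_N,\xi)=W_\lambda(a,\xi)+W_\lambda(a_N-a,\xi).
\]
As $a$ is smooth, $\|a_N-a\|_{C^1}=O(N^{-2})$, so the last term tends to zero uniformly. By \eqref{step}, $u^0\in\mathcal G$ for large $N$. The frequencies of $u^0$ are within distance $N/5$ of $\pm\lambda\xi$, so for large $N$ they lie in the shell in \eqref{shell}. Thus \eqref{W} gives
\[
\|u^0\|_{B^{-1}_{\infty,1}}=N^{-1}\|u^0\|_\infty\leq\frac\lambda N\|a_N\|_\infty+\frac1N\|\grad a_N\|_\infty\leq19+o(1),
\]
which is at most $20$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\eta_*\in\Z^3$, rational vectors are dense in the plane orthogonal to $\eta_*$. Choose a non-zero $\Theta\in\mathbb Q^3$ in this plane with
\begin{equation}\label{rational}
|\Theta-\Theta_*|\,|\eta_*|^{n_{max}}\leq\epsilon_*/2,
\end{equation}
and let $\zeta\in\Z^3$ be a positive multiple of $\Theta$. Take $\kappa=(|\eta_*|,|\zeta|)$, and let $R\colon\R^2\to\R^3$ be the linear isometry with $Re_1=\eta_*/|\eta_*|$ and $Re_2=\zeta/|\zeta|$. Then $R\Lambda=\Z\eta_*+\Z\zeta\subset\Z^3$. A field $g$ on $\Tk$ therefore lifts to the field
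\[
x\mapsto Rg(R^Tx)=\sum_{k\in\Lambda}R\hat g(k)e^{iRk\cdot x}
\]
on $\T^3$. In rotated coordinates the lift is just $(g_1,g_2,0)$, independent of the third variable. So lifting takes solutions of \eqref{nse} to solutions and preserves $\|\grad^ng\|_\infty$. It also commutes with each $P_N$, as $|Rk|=|k|$, and hence preserves the $B^{-1}_{\infty,1}$ norm.

Consider the shear flow
\[
U^0=|\Theta|\sin(\kappa_1y_1)e_2=W_{\kappa_1}(-|\Theta|/\kappa_1,e_1).
\]
Its solution is $SU^0=e^{-\kappa_1^2t}U^0$, which lifts to $\Theta\sin(x\cdot\eta_*)e^{-|\eta_*|^2t}$. Its amplitude is constant, so by Lemma~\ref{root} it is exactly of the form \eqref{F}. Apply Proposition~\ref{iteration} with
\[
\epsilon=\epsilon_*/2,\qquad n=n_{max},\qquad[t_0,t_1]=\big[\tfrac12|\eta_*|^{-2},2|\eta_*|^{-2}\big].
\]
The lift of $Su^0$ is a global smooth solution on $\T^3$ whose datum has norm at most $20$. It satisfies the required error bound with $\Theta$ and $\epsilon_*/2$ in place of $\Theta_*$ and $\epsilon_*$. By \eqref{rational} and $|\eta_*|\geq1$, restoring $\Theta_*$ costs at most a further $\epsilon_*/2$.
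\end{proof}

\section{Proof of Corollary~\ref{planar-cor}}\label{cor-section}

\begin{proof}[Proof of Corollary~\ref{planar-cor}]
Take $\kappa=(1,1)$ and $U^0=U(0)$. The solutions issuing from the Fourier partial sums of $U^0$ converge to $U$ in $C([0,t_1];L^2)$, by the energy estimate \eqref{difference} below. By Lemma~\ref{classical}(ii) and interpolation, they converge in $C([t_0,t_1];C^n)$. We may therefore assume that $U^0=\grad^\perp\psi$ for a mean-zero trigonometric polynomial $\psi$.

Choose a lattice direction $\xi$ that is neither parallel nor orthogonal to any frequency of $\psi$. Then a real trigonometric polynomial $\rho$ solves $(\xi\cdot\grad)(\xi^\perp\cdot\grad)\rho=-4\Delta\psi$. With $a=(1+\|\rho\|_\infty+\rho)^{1/2}$,
\[
\curl F(a,\xi)=-\tfrac14(\xi\cdot\grad)(\xi^\perp\cdot\grad)\rho=\Delta\psi=\curl U^0.
\]
Hence $U^0=F(a,\xi)$, and Proposition~\ref{iteration} gives the first assertion.

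For the second, let $U=Ke^{-t}\sin(y_1)e_2$, and choose $u$ with $\|u(t_0)-U(t_0)\|_\infty\leq1$. Then
\[
\|u(t_0)\|_{B^{-1}_{\infty,\infty}}\geq\|P_1u(t_0)\|_\infty\geq|\hat u(e_1,t_0)|\geq\tfrac12Ke^{-t_0}-1,
\]
and $K$ is arbitrary.
\end{proof}

\appendix

\section{The classical theory in two dimensions}\label{appendix}

We recall the standard arguments, which apply on every rectangular torus.

\begin{proof}[Proof of Lemma~\ref{classical}]
Let $u$ be the local smooth solution, and set $E_m(t)=\|\grad^mu(t)\|_2^2$. The energy and enstrophy identities read $E_0'+2E_1=0$ and $E_1'+2E_2=0$. They imply, for $0<s<t$,
\[
\int_0^tE_1\leq\frac{M^2}2,\qquad E_1(s)\leq\frac{M^2}{2s},\qquad\int_s^tE_2\leq\frac{E_1(s)}2.
\]
For $m\geq1$, the $H^m$ energy estimate, the product inequality, and the embedding $H^2\subset L^\infty$ give
\[
E_m'+E_{m+1}\leq\|\grad^m(u\otimes u)\|_2^2\lesssim_m\|u\|_\infty^2E_m\lesssim E_2E_m.
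\]
By Gr\"onwall's inequality,
\begin{equation}\label{higher}
E_m(t)+\int_s^tE_{m+1}\leq E_m(s)\exp\big(C_mE_1(s)\big),\qquad0\leq s\leq t.
\end{equation}
With $s=0$, this bounds all Sobolev norms of $u$ and proves global existence. If $U$ is another smooth solution, then
\begin{equation}\label{difference}
\frac d{dt}\|U-u\|_2^2\leq2\|\grad u\|_\infty\|U-u\|_2^2,
\end{equation}
which gives uniqueness. This proves (i).

For (ii), suppose that for every $s>0$ the integral $\int_s^\infty E_m$ is bounded in terms of $s$ and $M$. This holds for $m=1$. Then $E_m$ is similarly bounded at some time in $[s,2s]$. Applying \eqref{higher} from that time bounds $\sup_{t\geq2s}E_m$ and $\int_{2s}^\infty E_{m+1}$. Induction on $m$ and Sobolev embedding yield (ii).

For (iii), Ladyzhenskaya's inequality $\|U\|_4^4\lesssim\|U\|_2^2\|U\|_{H^1}^2$ gives $U\otimes U\in L^2(0,1;L^2)$, and so $\partial_tU\in L^2(0,1;H^{-1})$. Together with $U\in L^2(0,1;H^1)$, this implies that $U$ extends to an element of $C([0,1];L^2)$. Thus $U(t)\to u^0$ strongly in $L^2$ as $t\to0$, and \eqref{difference} forces $U=Su^0$.
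\end{proof}

\end{document}
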